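\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheoremstyle{it}{\bigskipamount}{\smallskipamount}{\itshape}{}{\bfseries}{. ---}{ }{}
\newtheoremstyle{rm}{\bigskipamount}{\smallskipamount}{}{}{\bfseries}{. ---}{ }{}
\theoremstyle{it}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{rm}
\newtheorem{ex}[subsection]{Example}
\newcommand{\para}{\par\medskip\refstepcounter{subsection}%
\noindent\textbf{\thesubsection. }}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\fm}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

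\begin{document}

\title{A short proof of positivity for the Hecke algebra\\
of type H${}_4$, and of any Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\emph{Abstract.} Du Cloux showed by computer that in type H${}_4$ the
Kazhdan--Lusztig polynomials are monotone and the structure constants of the
Kazhdan--Lusztig basis are non-negative. We give a short proof by hand, valid
for every Coxeter group. Like the proof of Elias and Williamson, it starts from
Soergel's categorification theorem and goes through the Hodge--Riemann
relations. Their Rouquier complexes and their limiting argument are replaced by
the Leibniz rule and an elementary bound on eigenvalues.

\section{Statement of the problem}

\para
Let $(W,S)$ be a Coxeter system with $S$ finite, with length function $l$ and
Bruhat order $\leq$. We use the notation of \cite{dC}. The Hecke algebra $\cH$
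over $A=\Z[v,v^{-1}]$ has the standard basis $(t_y)_{y\in W}$, normalized by
$t_s^2=(v-v^{-1})t_s+1$, and a ring involution $i$ which inverts $v$ and each
$t_s$. The Kazhdan--Lusztig basis consists of the $i$-invariant elements
$c_y=\sum_{x\leq y}p_{x,y}t_x$ with $p_{y,y}=1$ and
$p_{x,y}\in v^{-1}\Z[v^{-1}]$ for $x<y$. Put
\[
P_{x,y}=v^{l(y)-l(x)}p_{x,y},\qquad c_xc_y=\sum_z h_{x,y,z}c_z .
\]
We are concerned with three properties:
\begin{itemize}
\item[$P_1$:] each $P_{x,y}$ has non-negative coefficients;
\item[$P_2$:] so does $P_{x,y}-P_{z,y}$, whenever $x\leq z\leq y$;
\item[$P_3$:] so does each $h_{x,y,z}$.
\end{itemize}
From \cite{KL} we need only the multiplication rule, for $s\in S$:
\begin{equation}\label{eq:mult}
c_xc_s=(v+v^{-1})c_x\ \text{ if }xs<x,\qquad
c_xc_s\in c_{xs}+\sum_{z<x}\Z c_z\ \text{ if }xs>x.
\end{equation}

\para
For the group of type H${}_4$, Alvis \cite{Al} checked $P_1$ by machine. The
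main theorem of du Cloux \cite{dC} is that $P_2$ and $P_3$ hold for this group;
its proof is a computation of all $14400^3$ structure constants, lasting
several days. Soergel \cite{So} had proposed a character formula for certain
bimodules which implies $P_1$ and $P_3$ for any $W$. Elias and Williamson
\cite{EW} proved that formula, adapting the Hodge-theoretic methods of de
Cataldo and Migliorini \cite{dCM}; Riche \cite{Ri} gives a streamlined account.
Plaza \cite{Pl} then deduced $P_2$. As far as we know, this is the only proof
of du Cloux's theorem which does not use a computer. Our purpose is to give a
simpler one, in the same generality.

\begin{thm}\label{thm:main}
Properties $P_1$, $P_2$ and $P_3$ hold for every $(W,S)$, and in particular in
type H${}_4$.
\end{thm}

As noted in \cite{dC}, it follows by \cite[Chapter 15]{Lu} that Lusztig's
conjectures \textbf{P1--P15} hold for finite Coxeter groups with equal
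parameters.

\section{Methodology}

\para
Let $V$ be the real reflection faithful representation of
\cite[Proposition 2.1]{So}; for finite $W$ it is the usual geometric
representation. It comes with linearly independent $\alpha_s^\vee\in V$ and
linearly independent $\alpha_s\in V^*$ such that
$\alpha_s(\alpha_r^\vee)=-2\cos(\pi/m_{sr})$, and
$s\lambda=\lambda-\lambda(\alpha_s^\vee)\alpha_s$ for $\lambda\in V^*$. Let $R$
be the ring of polynomial functions on $V$, with $V^*$ in degree $2$, and $R_+$
the ideal of functions vanishing at $0$. If $R^s$ denotes the ring of
$s$-invariants, then $R=R^s\oplus\alpha_sR^s$. The operator
$\partial_sf=(f-sf)/\alpha_s$ is $R^s$-linear and obeys the Leibniz rule
\[
\partial_s(fg)=\partial_s(f)\,s(g)+f\,\partial_s(g).
\]
Fix $\rho\in V^*$ with $\rho(\alpha_s^\vee)=1$ for all $s$. If $xs>x$, then
$x\alpha_s^\vee$ is a non-zero, non-negative combination of the
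$\alpha_r^\vee$, so that
\begin{equation}\label{eq:rho}
\partial_s(x^{-1}\rho)=\rho(x\alpha_s^\vee)>0\qquad\text{if }xs>x.
\end{equation}

\para
All $R$-bimodules are graded, and finitely generated on each side. We write
$N(j)^k=N^{j+k}$, $NN'=N\otimes_RN'$ and $\ol N=N/NR_+$; a bar also denotes the
reduction of elements and maps. The graded space of all bimodule maps is
$\Hom=\bigoplus_j\Hom^j$. Put $B_s=R\otimes_{R^s}R(1)$. A \emph{Soergel
bimodule} is a direct summand of a finite direct sum of bimodules
$B_{s_1}\cdots B_{s_n}(j)$. It is free as a right $R$-module.

Let $R_x$ be the bimodule of polynomial functions on the graph
$\{(x\mu,\mu)\mid\mu\in V\}$ of $x\in W$. It is free of rank one on each side,
and $R_xR_y\cong R_{xy}$. Let $\Gamma_kN\subset N$ consist of the elements
supported on the graphs of the $x$ with $l(x)\leq k$. Let $\cF$ be the class of
bimodules $N$ such that $N=\Gamma_kN$ for large $k$, and each
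$\Gamma_kN/\Gamma_{k-1}N$ is a direct sum of bimodules $R_x(k+j)$ with
$l(x)=k$, $j\in\Z$. The \emph{character} $\ch N\in\cH$ is the sum of the terms
$v^jt_x$, one for each of these summands. Give $\cH$ the $A$-bilinear form for
which $(t_x,t_y)=\delta_{x,y}$.

We quote one theorem on bimodules. Its parts are found in \cite{So}, Remark
1.3, Theorem 1.10, Propositions 5.7 and 5.9, Theorem 5.15 and Satz 6.14; the
variable $v$ of Soergel's Hecke algebra is our $v^{-1}$.

\begin{thm}[Soergel]\label{thm:soergel}
\textup{(i)} The class $\cF$ contains the Soergel bimodules and is stable under
$N\mapsto B_sN$. The character is an isomorphism from the split Grothendieck
ring of Soergel bimodules onto $\cH$, and $\ch B_s=c_s$.

\textup{(ii)} Soergel bimodules satisfy the Krull--Schmidt theorem. The
indecomposable ones are the shifts of bimodules $B_w$, $w\in W$, where
$\ch B_w\in t_w+\sum_{z<w}At_z$ and $B_w$ is a summand of
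$B_{s_1}\cdots B_{s_n}$ for any reduced expression $w=s_1\cdots s_n$.

\textup{(iii)} If $B$ is a Soergel bimodule and $N\in\cF$, then
$\Hom(B,N)\cong\bigoplus_jR(j)^{n_j}$ as a right $R$-module, where
$\sum_jn_jv^j=(i(\ch B),\ch N)$.
\end{thm}

Since $(c_x,c_y)\in\delta_{x,y}+v^{-1}\Z[v^{-1}]$, part (iii) has the following
consequence. If two Soergel bimodules have characters $\ch B=\sum a_zc_z$ and
$\ch B'=\sum b_zc_z$ with \emph{integers} $a_z$, $b_z$, then
\begin{equation}\label{eq:hom}
\Hom^j(B,B')=0\ \text{ for }j<0,\qquad \dim\Hom^0(B,B')=\sum_za_zb_z.
\end{equation}
Note also that the lowest non-zero component of $B_w$ is a line, in degree
$-l(w)$. Indeed this is true of $B_{s_1}\cdots B_{s_n}$, and its summand $B_w$
maps onto $R_w(l(w))$.

Theorem \ref{thm:soergel} is also the starting point of \cite{EW}. It holds for
reflection faithful representations in odd characteristic as well, where the
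next statement can fail. The difficulty lies in that statement, which is
Soergel's conjecture; we prove it in sections \ref{sec:slopes} and
\ref{sec:verif}.

\begin{thm}\label{thm:char}
We have $\ch B_w=c_w$ for all $w\in W$.
\end{thm}

The following lemma is used both to prove this formula and to apply it. It is
a version of the injectivity in Soergel's comparison of bimodules with their
reductions (see \cite{Ri}).

\begin{lem}\label{lem:faithful}
Let $B$ be a Soergel bimodule, $N\in\cF$ and $\phi\in\Hom(B,N)$. If
$\ol\phi=0$, then $\phi\in\Hom(B,N)R_+$.
\end{lem}

\begin{proof}
The statement passes to sums, shifts and summands of $B$, so we may take
$B=B_{s_1}\cdots B_{s_n}$ and use induction on $n$. For $n=0$, evaluation at
$1$ identifies $\Hom(R,N)$ with $\Gamma_0N$. Since $N/\Gamma_0N$ is free on the
right, $\Gamma_0N\cap NR_+=(\Gamma_0N)R_+$, as required.

Now let $B=B_sB'$. Using $R=R^s\oplus\alpha_sR^s$, both $\Hom(B_sB',N)$ and
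$\Hom(B',B_sN)$ are identified with the space of $(R^s,R)$-linear maps
$B'\to N$. The resulting right $R$-linear bijection $\phi\mapsto\phi'$ is
\[
\phi'(b)=\alpha_s\otimes\phi(1\otimes b)+1\otimes\phi(1\otimes\alpha_sb).
\]
If $\ol\phi=0$ then $\ol{\phi'}=0$, and the induction hypothesis applies to
$\phi'$.
\end{proof}

\para
Let us deduce Theorem \ref{thm:main} from Theorem \ref{thm:char}. The
coefficient of $v^j$ in $h_{x,y,z}$ is the multiplicity of $B_z(j)$ in
$B_xB_y$, whence $P_3$.

Now fix $y$. For each $x$ we have $\ol{R_x}=\R$, so the reductions of the maps
$B_y\to R_x$ form a graded subspace $U_x$ of the dual of $\ol{B_y}$. By Lemma
\ref{lem:faithful} and Theorem \ref{thm:soergel}(iii),
\[
\sum_j\dim(U_x^{-j})\,v^j=(c_y,v^{-l(x)}t_x)=v^{-l(y)}P_{x,y}.
\]
This gives $P_1$, and $P_2$ will follow if $U_z\subset U_x$ for $x\leq z$.

Take a reduced expression $z=s_1\cdots s_n$ and put
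$C=B_{s_1}\cdots B_{s_n}(-n)$. The character of $C$ shows that there is an
exact sequence
\[
0\longrightarrow\Gamma_{n-1}C\longrightarrow C
\overset{\pi_z}{\longrightarrow}R_z\longrightarrow0 .
\]
Its terms lie in $\cF$ and their characters add up. Counting dimensions in each
degree with Theorem \ref{thm:soergel}(iii), we see that it stays exact under
$\Hom(B_y,-)$. So any $\phi:B_y\to R_z$ is of the form $\pi_z\psi$. Next,
$R\otimes_{R^s}R$ maps onto both $R$ and $R_s$, so a subword with product $x$
yields a surjection $\pi_x:C\to R_x$ of degree $0$. The non-zero linear forms
$\ol{\pi_x}$ and $\ol{\pi_z}$ have degree $0$, and $C^0$ is a line; hence they
are proportional. Thus $\ol\phi$ is a multiple of $\ol{\pi_x\psi}$, and lies in
$U_x$.\qed

\para
Here is how our proof of Theorem \ref{thm:char} compares with \cite{EW}. We
take from that paper the plan of carrying the Hodge--Riemann relations from
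$B_x$ to $B_xB_s$, the forms and the deformed operator used below (their
$L_\zeta$, with $\zeta=-\kappa$), the idea of factoring $\rho$ through a map of
degree one, and the use of the splitting of $B_uB_s$ when $us<u$. Three things
change.

First, Elias and Williamson obtain the factorization from minimal Rouquier
complexes, after proving that these are linear for a perverse filtration and
that their terms satisfy Hodge--Riemann relations. We put the factorization
itself in the induction hypothesis, and the Leibniz rule propagates it
(\ref{step:b}).

Second, they prove hard Lefschetz for the whole family $L_\zeta$, in three
separate cases, compute signatures as $\zeta\to\infty$, and conclude by
continuity. We get both hard Lefschetz and the signs from the identity
\eqref{eq:key} and the bound on eigenvalues in Proposition \ref{prop:bound}.
That bound is in the spirit of the Bochner method, as used for mixed volumes in
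\cite{SvH}.

Third, we need neither local intersection forms nor their embedding theorem.
We use the classical fact that an algebra of operators on a Euclidean space
which is closed under adjoints has no radical (\ref{step:a}); compare
\cite{AHL}, where decomposition theorems are derived from Hodge--Riemann
relations.

Finally, the inclusion $U_z\subset U_x$ above is dual to the surjection of
stalks by which Braden and MacPherson \cite{BM} prove $P_2$ for Weyl groups.

\section{Polarizations and slopes}\label{sec:slopes}

\para\label{par:pol}
A \emph{form} on a Soergel bimodule $B$ is a symmetric pairing
$\fm{\ }{\ }:B\times B\to R$ of degree $0$, bilinear for the right action, with
$\fm{fa}{b}=\fm{a}{fb}$ for $f\in R$. It induces a real form on $\ol B$, written
in the same way. Let $\rho$ act on the left, and for $k\geq0$ put
\[
\Pi_k=\{\xi\in\ol B^{\,-k}\mid\rho^{k+1}\xi=0\}.
\]
We call the form a \emph{polarization of weight $n$} if all degrees of $B$ have
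the parity of $n$ and, for each $k\geq0$ of that parity,
\begin{itemize}
\item[(HL)] $\rho^k:\ol B^{\,-k}\to\ol B^{\,k}$ is bijective;
\item[(HR)] $(-1)^{(n-k)/2}\fm{\xi}{\rho^k\xi}>0$ for all non-zero
$\xi\in\Pi_k$.
\end{itemize}
In that case $\ol B^{\,-k}=\bigoplus_{j\geq0}\rho^j\Pi_{k+2j}$ by (HL). For the
form $\fm{a}{\rho^kb}$ these summands are orthogonal and definite. So the form
on $\ol B$ is non-degenerate, and by Nakayama's lemma the form on $B$
identifies $B$ with its right $R$-dual. Therefore a homogeneous bimodule map
$g$ from $B$ to any bimodule with a form has an adjoint $g^*$, which is a
bimodule map of the same degree.

Conditions (HL) and (HR) pass to direct summands. So every summand of a
polarized bimodule is polarized, and has an orthogonal complement. In
particular, a polarized bimodule is an orthogonal sum of indecomposable
polarized bimodules of the same weight.

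\para
Fix $s\in S$ for the rest of this section. Let $\Lambda=\R[\eps]/(\eps^2)$,
with $\eps$ of degree $2$. The ring homomorphism
$f\mapsto f(0)+(\partial_sf)(0)\eps$ identifies $R\otimes_{R^s}\R$ with
$\Lambda$. For a bimodule $B$ polarized of weight $n$, put
\[
\wt B=B\otimes_R\Lambda=B\otimes_{R^s}\R .
\]
This is a free $\Lambda$-module, with $\wt B/\eps\wt B=\ol B$. It carries a
$\Lambda$-valued form, whose coefficient of $\eps$ we denote by $[a,b]$. The
commuting operators $\rho$ and $\eps$ are self-adjoint for $[\ ,\ ]$, and
$[a,\eps b]=\fm{\ol a}{\ol b}$.

For $\kappa\in\R$ and $\xi,\eta\in\Pi_k$, choose lifts
$\wt\xi,\wt\eta\in\wt B^{-k}$ and set
\[
Q_\kappa(\xi,\eta)=[\wt\xi,(\rho-\kappa\eps)^{k+1}\wt\eta]
=Q_0(\xi,\eta)-\kappa(k+1)\fm{\xi}{\rho^k\eta}.
\]
This symmetric form does not depend on the lifts, because $\rho^{k+1}$ kills
$\xi$ and $\eta$. We call $\kappa$ an \emph{$s$-slope} of $B$ if $Q_\kappa$ is
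degenerate on some $\Pi_k$. Thus the slopes are the eigenvalues of $Q_0$
relative to the definite forms $(k+1)\fm{\xi}{\rho^k\eta}$. By the spectral
theorem, if all slopes are $\geq\kappa$ (resp.\ $>\kappa$), then
$(-1)^{(n-k)/2}Q_\kappa$ is positive semidefinite (resp.\ definite) on each
$\Pi_k$.

The slopes do not change when the form is multiplied by a non-zero real number,
and the slopes of an orthogonal sum are those of its summands.

\begin{ex}
For $r\in S$, the form $\fm{f\otimes1}{g\otimes1}=\partial_r(fg)$ is a
polarization of weight $1$ of $B_r$. The only $s$-slope is
$\frac12\partial_s\partial_r(\rho^2)=1+\cos(\pi/m_{sr})$. It is zero if $s=r$
and positive otherwise.
\end{ex}

\begin{lem}\label{lem:key}
Let $B$ be polarized of weight $n$, with all $s$-slopes $\geq\kappa$, and put
$L=\rho-\kappa\eps$. Let $k\geq0$ have the parity of $n+1$, and let
$a\in\wt B^{1-k}$ satisfy $L^{k+1}a=0$. Then
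\[
(-1)^{(n+1-k)/2}\,[a,L^ka]\geq0 .
\]
The inequality is strict if $a\neq0$ and all $s$-slopes are $>\kappa$.
\end{lem}

\begin{proof}
By (HL) there is $\eta\in\ol B^{\,-k-1}$ with $\rho^{k+1}\eta=\rho^k\ol a$.
Then $\eta\in\Pi_{k+1}$, and $\xi=\ol a-\rho\eta$ lies in $\Pi_{k-1}$ (we put
$\Pi_{-1}=0$). Choose a lift $\wt\eta$, and lift $\xi$ to $a-L\wt\eta$. When we
expand $[a-L\wt\eta,L^k(a-L\wt\eta)]$ the cross terms vanish, since
$L^{k+1}a=0$. Hence
\begin{equation}\label{eq:key}
[a,L^ka]=Q_\kappa(\xi,\xi)-Q_\kappa(\eta,\eta).
\end{equation}
This holds for $k=0$ too, because $\eps\wt B$ is isotropic. After
multiplication by $(-1)^{(n+1-k)/2}$, both $Q_\kappa(\xi,\xi)$ and
$-Q_\kappa(\eta,\eta)$ are non-negative, which proves the inequality.

Suppose that all slopes are $>\kappa$ and that equality holds. Then
$\xi=\eta=0$, so $a=\eps b$ with $b$ of degree $-k-1$. From $L^{k+1}a=0$ we get
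$\rho^{k+1}\ol b=0$. So $\ol b=0$ by (HL), and $a=0$.
\end{proof}

A form on $B$ induces a form on $BB_s=B\otimes_{R^s}R(1)$, namely
\[
\fm{a\otimes f}{b\otimes g}=\partial_s(\fm ab)\,fg .
\]

\begin{cor}\label{cor:up}
If $B$ is polarized of weight $n$ and its $s$-slopes are positive, then $BB_s$
is polarized of weight $n+1$.
\end{cor}

\begin{proof}
We have $\ol{BB_s}=\wt B(1)$, with the form $[\ ,\ ]$. So (HR) is the strict
case of Lemma \ref{lem:key}, with $\kappa=0$. It implies that
$\rho^k:\wt B^{1-k}\to\wt B^{1+k}$ is injective. By (HL) for $B$, both spaces
have dimension $\dim\ol B^{\,k-1}+\dim\ol B^{\,k+1}$, so this map is bijective.
\end{proof}

\begin{prop}\label{prop:bound}
Let $B$ and $D$ be polarized of weights $n$ and $n-1$. Suppose that
$d\in\Hom^1(B,D)$ and $\lambda\in V^*$ satisfy
\begin{equation}\label{eq:fact}
\fm{a}{\rho b}=\fm ab\,\lambda+\fm{da}{db}\qquad(a,b\in B).
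\end{equation}
If $\partial_s\lambda>0$ and the $s$-slopes of $D$ are non-negative, then the
$s$-slopes of $B$ are positive.
\end{prop}

\begin{proof}
Suppose that $\kappa\leq0$ is a slope of $B$, and let $\xi\in\Pi_k$ be a
non-zero vector in the kernel of $Q_\kappa$. Put $L=\rho-\kappa\eps$.

We first find a lift $a\in\wt B^{-k}$ of $\xi$ with $L^{k+1}a=0$. For any lift
$a$ we have $L^{k+1}a=\eps b$, with $b$ of degree $k$. By (HL) we may write
$\ol b=\rho^k\eta+\rho^{k+1}\ol{a'}$, with $\eta\in\Pi_k$ and
$a'\in\wt B^{-k-2}$. Then
\[
0=Q_\kappa(\eta,\xi)=\fm{\eta}{\ol b}=\fm{\eta}{\rho^k\eta},
\]
so $\eta=0$ by (HR). Replacing $a$ by $a-\eps a'$ gives the desired lift.

Now apply \eqref{eq:fact} in $\wt B$ to $a$ and $L^ka$, and take the
coefficient of $\eps$:
\[
0=[a,L^{k+1}a]=(\partial_s\lambda-\kappa)\fm{\xi}{\rho^k\xi}+[da,L^kda].
\]
Multiply by $(-1)^{(n-k)/2}$. The first term on the right becomes positive, by
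(HR). The second becomes non-negative by Lemma \ref{lem:key} for $D$, since
$da\in\wt D^{1-k}$ is killed by $L^{k+1}$ and the slopes of $D$ are
$\geq0\geq\kappa$. This is a contradiction.
\end{proof}

\section{Verification of the character formula}\label{sec:verif}

\para
We prove three statements together, by induction on $n=l(w)$.
\begin{itemize}
\item[(a)] $\ch B_w=c_w$, and $B_w$ has a polarization of weight $n$.
\item[(b)] For this polarization, \eqref{eq:fact} holds with
$\lambda=w^{-1}\rho$ and some $d\in\Hom^1(B_w,D)$, where $D$ is polarized of
weight $n-1$ and is a direct sum of unshifted $B_u$ with $l(u)<n$.
\item[(c)] For $r\in S$, the $r$-slopes of $B_w$ are positive if $wr>w$, and
zero if $wr<w$.
\end{itemize}
By \eqref{eq:hom}, statement (a) gives $\End^0(B_w)=\R$. Any two polarizations
of $B_w$, of whatever weights, are then proportional, so (c) holds for all of
them if it holds for one. In view of \ref{par:pol}, the induction hypothesis
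therefore implies that a bimodule $D$ as in (b) has only non-negative slopes.

For $w=e$ take $B_e=R$, $\fm fg=fg$ and $D=0$; the only $r$-slope is
$\partial_r\rho=1$. Now let $n>0$, assume (a)--(c) in all lengths less than
$n$, and write $w=xs$ with $s\in S$ and $l(x)=n-1$.

\para\label{step:a}
\emph{Proof of} (a). By (c) for $x$ and Corollary \ref{cor:up}, $B_xB_s$ is
polarized of weight $n$. Its character $c_xc_s$ lies in $t_w+\sum_{z<w}At_z$,
so it is the direct sum of $B_w$ and of bimodules $B_z(j)$ with $z<w$. We fix
such a decomposition and restrict the polarization to $B_w$.

By \eqref{eq:mult} and \eqref{eq:hom}, there is no non-zero map of negative
degree between $B_z$ and $B_xB_s$, in either direction, for $z<w$. So all the
shifts $j$ are zero, and
\[
\ch B_w=c_w+\sum_{z<w}a_zc_z\qquad\text{with }a_z\in\Z .
\]
By \eqref{eq:hom} again, $\End(B_w)$ vanishes in negative degrees and
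$\dim\End^0(B_w)=1+\sum a_z^2$. It remains to show that each
$\phi\in\End^0(B_w)$ is a scalar.

After subtracting a scalar, we may assume that $\phi$ kills the line
$B_w^{-n}$. Since $B_w$ is indecomposable, $\End^0(B_w)$ is a
finite-dimensional local algebra. The non-invertible element $\phi$ lies in its
radical, so $\phi^*\phi$ is nilpotent. On each $\Pi_k$, the maps induced by
$\phi$ and $\phi^*$ are adjoint for the definite form $\fm{\xi}{\rho^k\eta}$.
Hence $\phi^*\phi$, and then $\phi$, acts there by zero. The $\Pi_k$ generate
$\ol{B_w}$ under $\rho$, so $\ol\phi=0$. By Lemma \ref{lem:faithful}, $\phi$
lies in $\End(B_w)R_+$, which vanishes in degree $0$. Thus $\phi=0$.

\para\label{step:b}
\emph{Proof of} (b). Let $d:B_x\to D$ and $\lambda=x^{-1}\rho$ be given by (b)
for $x$. Write $D$ as an orthogonal sum of bimodules $D_j\cong B_{u_j}$,
polarized of weight $n-2$, with $l(u_j)\leq n-2$. Let $d_j$ be the components
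of $d$, and consider the maps of degree one
\[
g_j=d_j\otimes1:B_xB_s\to D_jB_s,\qquad
m:B_xB_s\to B_x,\quad m(a\otimes f)=af .
\]
We have $s\lambda=w^{-1}\rho$, and $\gamma=\partial_s\lambda$ is positive by
\eqref{eq:rho}. Applying $\partial_s$ to \eqref{eq:fact} and using the Leibniz
rule, we obtain
\begin{equation}\label{eq:leibniz}
\fm{a}{\rho b}=\fm ab\,(w^{-1}\rho)+\gamma\fm{ma}{mb}+\sum_j\fm{g_ja}{g_jb}
\end{equation}
for $a,b\in B_x\otimes1$, hence by bilinearity for all $a,b\in B_xB_s$. From
now on restrict $m$, the $g_j$ and \eqref{eq:leibniz} to $B_w$.

Suppose that $u=u_j$ satisfies $us<u$. Comparing characters, we get
$D_jB_s\cong B_u(1)\oplus B_u(-1)$. By (a) and \eqref{eq:hom}, there is no
non-zero map of degree $0$ between $B_w$ and $B_u$, in either direction. As
$g_j$ and $g_j^*$ have degree one, this says that $g_j$ has no component in
$B_u(-1)$, and that $g_j^*$ vanishes on $B_u(1)$. So $g_j^*g_j=0$, and the term
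of index $j$ drops out of \eqref{eq:leibniz}.

Suppose instead that $us>u$. Then $D_jB_s$ is polarized of weight $n-1$, by (c)
for $u$ and Corollary \ref{cor:up}. By \eqref{eq:mult} its character is an
integer combination of the $c_z=\ch B_z$ with $l(z)<n$, so it is a direct sum
of such $B_z$, without shifts.

Hence (b) holds for $w$, with the map $(\sqrt\gamma\,m,(g_j))$ from $B_w$ to
the orthogonal sum
\[
B_x\oplus\bigoplus_{j:\ u_js>u_j}D_jB_s .
\]

\para
\emph{Proof of} (c). If $wr>w$, apply Proposition \ref{prop:bound}, for the
generator $r$, to the map just constructed. Its hypotheses hold by
\eqref{eq:rho} and by induction.

If $wr<w$, then $B_w\otimes_{R^r}R\cong B_w\oplus B_w(-2)$, by (a) and
\eqref{eq:mult}. Let $\iota$ be the inclusion of the first summand. Both
$\iota$ and the multiplication map $B_w\otimes_{R^r}R\to B_w$ are bijective in
degree $-n$. Their composite in $\End^0(B_w)=\R$ is thus non-zero, and we may
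scale it to be $1$. Then $\ol\iota$ is a section of the projection
$B_w\otimes_{R^r}\R\to\ol{B_w}$ which commutes with $\rho$. So every
$\xi\in\Pi_k$ has a lift killed by $\rho^{k+1}$. Hence $Q_0=0$, and all
$r$-slopes are zero.

This completes the induction, and proves Theorems \ref{thm:char} and
\ref{thm:main}.\qed

\section{Questions}

\para
Besides his main theorem, du Cloux observed that the $h_{x,y,z}$ are unimodal
in type H${}_4$. Elias and Williamson \cite{EW2} proved this for all $W$ by a
relative hard Lefschetz theorem, which we have not reproved here. Does a
relative version of section \ref{sec:slopes} give a comparably short proof?

\para
We have used only the signs of the slopes. They are real numbers attached to
$w$ and $s$, and it would be interesting to have a combinatorial description of
them.

\end{document}
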